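\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NF}{NF}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vs}{\varsigma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\allowdisplaybreaks

\begin{document}
\title{Diagram categories with a Brauer basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to isomorphism, the monoidal (super)categories generated by a crossing, a cup and a cap in which the Brauer diagrams form bases of the hom-spaces. The crossing is not assumed to be invertible or to satisfy the braid relation. There are thirteen families. They include rigid categories in which no choice of crossing satisfies the braid relation. As a consequence we determine all flat deformations of the Brauer category and of the periplectic Brauer category, and we show that the periplectic $q$-Brauer category is isomorphic to its monoidal opposite.
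\end{abstract}
\maketitle

\section{Introduction}

\subsection{Categories spanned by Brauer diagrams}
The Brauer category \cite{LZ}, the periplectic Brauer category \cite{KT}, the BWM-category \cite{BW,Mu} and the periplectic $q$-Brauer category \cite{AGG,RS} have a common shape. Each is generated by one object, a crossing $H$, a cap $A$ and a cup $U$, and each has hom-spaces with bases indexed by Brauer diagrams. Barbier \cite{Ba} classified the categories of this shape under two further axioms: $H$ is invertible, and $H$ satisfies the braid relation. These axioms concern a chosen generator rather than the category, and it is not clear in advance that they survive a deformation. In this paper we remove both.

Barbier and Schelstraete \cite{BS} recently gave a rewriting criterion for the basis theorem in the affine setting, where strands carry dots. Their criterion allows lower-order terms in the braid relation, and they classify the affine categories with a sufficiently simple presentation. Elias \cite{El} had earlier treated categories without cups and caps. The criterion in Section \ref{sec:bases} is a dot-free counterpart of theirs. We prove it directly, by the method of \cite{Be,La,GM}; what is new here is the complete solution of the resulting equations. For pivotal categories with a positive trace, related classifications are due to Bisch, Jones and Liu \cite{BJL} and Liu \cite{Li}, who exploit the rotational symmetry of the relation between the two triangles. Equation \eqref{eq:rot} plays that role for us. Braided semisimple categories of orthogonal and symplectic type were classified by Tuba and Wenzl \cite{TW}. We assume no positivity, semisimplicity, braiding or rigidity.

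\subsection{The classification}
We say that a category has a \emph{Brauer basis} if the Brauer diagrams form bases of its hom-spaces however they are drawn, provided that the drawings are reduced (Definition \ref{def:basis}). It is \emph{even} or \emph{odd} according to the parity of $A$ and $U$.

Write $E=UA$, and let a subscript $i$ mean that a morphism acts at positions $i,i+1$. Given scalars $\vs,\delta,\la,\la',c,f,y,z$, non-zero scalars $e,e'$ and a sign $t$, put $a=\la^2-c\delta$ and $g=e^2f$. Consider the monoidal category defined by
\begin{gather}
AU=\delta,\quad HU=\la U,\quad AH=\la'A,\quad H^2=a+cE,\quad A_1U_2=A_2U_1=\vs,\label{eq:P1}\\
(H_1-f)U_2=e(H_2-g)U_1,\qquad A_2(H_1-g)=e'A_1(H_2-f),\label{eq:P2}\\
\begin{aligned}H_1H_2H_1-tH_2H_1H_2={}&-(f^2+te^2\vs y)(H_1-tH_2)+yY\\&+zH_2E_1H_2-cf(E_1-E_2),\end{aligned}\label{eq:P3}
\end{gather}
where
\[Y=eE_2H_1+e^{-1}H_1E_2-te^{-1}E_1H_2-teH_2E_1+e^{-1}\la E_1-te\la E_2 .\]

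\begin{theorem}\label{thm:main}
Let $\mK$ be a field of characteristic different from $2$.
\begin{enumerate}
\item An even category has a Brauer basis if and only if it is isomorphic to the category defined by \eqref{eq:P1}--\eqref{eq:P3} for parameters in Table \ref{table}.
\item Two categories in the table are isomorphic if and only if their parameters differ by a rescaling of $H$, $A$ and $U$.
\item If $-1$ is a square in $\mK$, the twist of Lemma \ref{lem:twist} is a bijection between the isomorphism classes of odd and of even categories with a Brauer basis.
\end{enumerate}
\end{theorem}

The sign $t$ is an invariant of the category, and the braid relation forces $t=1$. So every category with $t=-1$ lies outside the classification of \cite{Ba}. Such categories occur in five of the seven rigid families. The theorem also shows that some entries of the list in \cite{Ba} do not exist, and that the two deformations of the periplectic Brauer category found there are isomorphic.

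The definition in \cite{Ba} asks only that one particular drawing of each diagram, the standard expression, gives a basis. If $\vs\neq0$, or if the two extra axioms hold, this already implies that the category has a Brauer basis. Otherwise there are also one-sided categories, in which the standard expressions form a basis but their mirror images do not. We do not classify those.

\subsection{Structure of the paper}
Section \ref{sec:diagrams} fixes conventions and reduces the odd case to the even one. Section \ref{sec:relations} introduces the relations. We derive equations for their coefficients in Section \ref{sec:equations} and solve them in Section \ref{sec:solutions}. Section \ref{sec:bases} proves that every solution gives a category with a Brauer basis; the calculations for the largest overlap are in Appendix \ref{app}. Section \ref{sec:iso} treats isomorphisms, and Section \ref{sec:known} compares the result with known categories.

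\section{Brauer diagrams and Brauer bases}\label{sec:diagrams}

All categories are strict $\mK$-linear monoidal supercategories \cite{BE} with objects $0,1,2,\dots$ and $m\otimes n=m+n$. They are generated by an even $H\in\End(2)$ and by $A\in\Hom(2,0)$ and $U\in\Hom(0,2)$ of the same parity. Isomorphisms are strict monoidal.

A \emph{diagram} is a composite of the \emph{nodes} $H_i,A_i,U_i$, up to the interchange law. In a product $xx'$ the factor $x$ is on top. We identify $x$ with $x\otimes1$ and write $x^+=1\otimes x$. The \emph{flip} reverses products and exchanges $U$ and $A$.

A diagram is \emph{reduced} if it has no closed curves or self-crossings, any two curves cross at most once, and every curve contains at most one cup or cap. Its curves then pair the endpoints, so it represents a Brauer diagram.

\begin{definition}\label{def:basis}
A category has a \emph{Brauer basis} if, for all $m,n$, every choice of one reduced representative for each $(m,n)$-Brauer diagram is a basis of $\Hom(m,n)$.
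\end{definition}

Put $U_{ij}=H_{j-1}\cdots H_{i+1}U_i$ for $i<j$, and let $A_{ij}$ be its flip. Following \cite{Ba}, a \emph{standard expression} is a product
\[U_{i_1j_1}\cdots U_{i_kj_k}\,\pi\,A_{p_lq_l}\cdots A_{p_1q_1},\qquad i_1>\dots>i_k,\quad p_1>\dots>p_l,\]
where $\pi$ is a product of crossings containing no $H_iH_i$ or $H_iH_{i+1}H_i$, up to interchange. There is one such $\pi$ for each permutation, and it contains $H_1$ at most once \cite{La}. So each Brauer diagram has exactly one standard expression.

The following is a cocycle twist of the usual kind. For $x\in\Hom(n,n')$ put $\deg x=(n'-n)/2$.

\begin{lemma}\label{lem:twist}
Let $\zeta^2=-1$. Replacing $1_m\otimes x\otimes1_n$ by $\zeta^{m\deg x}\,1_m\otimes x\otimes 1_n$ turns odd categories bijectively into even ones. It preserves isomorphisms and Brauer bases.
\end{lemma}
\begin{proof}
In an odd category the parity of $x$ is $\deg x$ modulo $2$. Moving $x'$ past a morphism $x$ on its left changes the number of strands to the left of $x'$ by $2\deg x$. The resulting factor $(-1)^{\deg x\deg x'}$ cancels the sign in the super interchange law. Each diagram is multiplied by a non-zero scalar, and the construction is invertible.
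\end{proof}

This proves Theorem \ref{thm:main}(3). Until Section \ref{sec:known} all categories are even.

\section{The defining relations}\label{sec:relations}

Put $T_1=H_1H_2H_1$ and $T_2=H_2H_1H_2$. If the standard expressions form a basis, there are relations
\begin{gather}
AU=\delta,\quad HU=\la U,\quad AH=\la'A,\quad H^2=a+bH+cE,\label{eq:R1}\\
A_1U_2=\vs,\qquad A_2U_1=\vs',\label{eq:R2}\\
H_1U_2=eH_2U_1+dU_1+fU_2,\qquad A_2H_1=e'A_1H_2+d'A_1+f'A_2,\label{eq:R3}\\
T_1=tT_2+L,\label{eq:R4}
\end{gather}
where $L$ is a combination of standard expressions with at most two crossings. As in \cite{Ba}, we call the relation for $H^2$ \emph{twisting} and \eqref{eq:R3} \emph{sliding}. We call \eqref{eq:R4} the \emph{triangle relation}.

Suppose $ee'\ne0$. Multiplying the sliding relations by $H_1$ or $A_1$ gives formulas for $H_1H_2U_1$ and $A_1H_2H_1$ (\emph{pulling}) and for $A_1H_2U_1$ (\emph{delooping}). We then have twelve rewriting rules. With $X\in\{H,A\}$ and $W\in\{H,U\}$, their left-hand sides are
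\[\text{(I) }X_1W_1,\qquad\text{(II) }X_1H_2W_1,\qquad\text{(III) }X_1U_2,\qquad\text{(IV) }A_2W_1 .\]
An occurrence of one of them is a \emph{redex}. A redex is determined by the wires joining its nodes, together with the emptiness of the region they enclose. Indeed, whatever lies beside these wires can be moved above or below them by the interchange law. This remains true after another redex is contracted to a box. So redexes without a common node can be rewritten independently.

\begin{lemma}\label{lem:irr}
A diagram contains no redex if and only if it is a standard expression.
\end{lemma}
\begin{proof}
Standard expressions clearly contain no redex. For the converse we use induction on the number of nodes, as in \cite{Ba}. The case of crossings only was recalled above, so after a flip we may assume that the diagram contains a cup. Write it as $\phi\mu$, with $\phi$ a node and $\mu$ standard.

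If $\phi$ is a cup, it moves down to its place by interchange. Otherwise $\phi=X_k$ and $\mu=U_{ij}\mu'$. If $k=i-1$ there is a redex of type (III). If $i\le k<j$ there is one of type (I) or (II). If $k=j$, then either $X=A$ and there is a redex of type (IV), or $\phi U_{ij}=U_{i,j+1}$. For all other $k$, the node $\phi$ moves below $U_{ij}$ and induction applies.
\end{proof}

The \emph{complexity} of a diagram is the pair (number of crossings, number of other nodes), ordered lexicographically. The rules lower the complexity, except for the leading terms of \eqref{eq:R3} and \eqref{eq:R4}. We call these three replacements \emph{moves}.

Cut the curves of a diagram into segments at the cups and caps. For each cup or cap, draw an arrow from its left segment to its right segment. The diagram is \emph{tame} if there is no oriented cycle of arrows.

\begin{lemma}\label{lem:tame}
Moves preserve tameness, and a tame diagram admits no infinite sequence of moves. Let $\mu$ be standard, and let $x$ be a node, a product of two commuting nodes, or the left-hand side of a rule. Then $x\mu$ is tame unless it has the form $A_iH_iU_i\mu'$.
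\end{lemma}
\begin{proof}
Moves do not change the arrows. A slide transfers a crossing along an arrow, and the triangle move preserves the number of crossings on each segment. Hence only finitely many slides occur.

Now label the bottom wires and the legs of the cups by $1$, and let a crossing send labels $(p,q)$ to $(p+q,p)$. Then $T_1$ sends $(p,q,r)$ to $(2p+q+r,p+q,p)$, while $T_2$ sends it to $(p+q+r,p+q,p)$. So the triangle move lowers the sum of the labels at the top and at the caps.

Finally, an oriented cycle in $x\mu$ would move steadily to the right along the top edge of $\mu$, unless $x$ interchanges the two legs of a cap. This happens only for $x=A_iH_i$, and a cycle then requires $\mu=U_i\mu'$.
\end{proof}

By induction on the complexity, it follows that the rules express any diagram in terms of standard expressions of no greater complexity.

\begin{proposition}\label{prop:def}
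A category has a Brauer basis if and only if the standard expressions form a basis and $ee'\ne0$. In that case $t^2=1$, and the category is presented by \eqref{eq:R1}--\eqref{eq:R4}.
\end{proposition}
\begin{proof}
If there is a Brauer basis, then $U_1,U_2,H_1U_2$ are independent, so $e\ne0$. Likewise $e'\neq0$.

Conversely, suppose the standard expressions form a basis and $ee'\neq0$. Modulo diagrams with fewer crossings,
\[T_1U_3\equiv e^2U_{14}H,\qquad T_2U_3\equiv e^2H_2H_3H_2U_1\equiv te^2U_{14}H,\]
so $t^2=1$. Reduced diagrams are tame, only moves apply to them, and moves keep them reduced. Hence a reduced diagram is a non-zero multiple of its standard expression plus terms with fewer crossings, and there is a Brauer basis. The last claim holds because the standard expressions span the presented category.
\end{proof}

\section{Establishing the equations}\label{sec:equations}

Let $\cC$ have a Brauer basis. We simplify certain diagrams in two ways and compare all coefficients, so that the calculations can be read backwards in Section \ref{sec:bases}. Every equation comes with its flip.

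Adding a scalar to $H$, we arrange that $b=0$. We remain free to \emph{shift} $H$ to $H+sE$. This preserves $b=0$ and $\vs,\delta,a,e,e',t$, and acts by
\begin{equation}\label{eq:shift}
f\mapsto f-es\vs,\quad \la\mapsto\la+s\delta,\quad\la'\mapsto\la'+s\delta,\quad c\mapsto c+s(\la+\la')+s^2\delta .
\end{equation}

\subsection{Twisting and sliding}
The diagrams $AHU$, $H^2U$, $AH^2$ and $H^3$ give
\begin{equation}\label{eq:E1}
\la^2=\la'^2=a+c\delta,\qquad \delta(\la-\la')=c(\la-\la')=0 .
\end{equation}
The identity $A_2U_1U_1=A_2U_3U_1$ gives $\vs'=\vs$. Sliding twice in $A_2H_1U_3=\vs H$ gives
\[\vs H=e'(e\vs H+d\vs+fE)+d'E+f'\vs .\]
Together with its flip, this is equivalent to
\begin{equation}\label{eq:E2}
\vs(ee'-1)=0,\qquad d'=-e'f,\qquad d=-ef'.
\end{equation}
This calculation did not use $ee'\neq0$. So $ee'\neq0$ is automatic when $\vs\ne0$.

To treat $H_1H_2U_1U_1$, put $p=U_1U_1=U_3U_1$ and $n=U_2U_1$. Two slides give
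\[(H_1-e^2H_3)n=(f+de)n+(d+ef)p .\]
Apply $H_1+e^2H_3$. The left side becomes $(1-e^4)(an+c\vs p)$. On the right, $H_3n$ has coefficient $2e^2(f+de)$. Hence $f=-de$, and the right side is $(1-e^4)d\la p$. Writing $g=f'$, we obtain
\begin{equation}\label{eq:E3}
f=e^2g,\qquad g=e'^2f,\qquad (e^4-1)a=(e^4-1)(c\vs-d\la)=0 .
\end{equation}
With $P=H-f$ and $Q=H-g$, the sliding relations now read
\[P_1U_2=eQ_2U_1,\qquad A_2Q_1=e'A_1P_2 .\]
If $\vs\ne0$ we shift so that $f=0$. \emph{From now on $f\vs=0$.}

\subsection{The form of the triangle relation}
Put $v=Q_2U_1$ and $v^*=A_1P_2$. Then $V=\Hom(1,3)$ has basis $U_1,U_2,v$, and $V^*=\Hom(3,1)$ has basis $A_1,A_2,v^*$. The nine products span an ideal $VV^*$ of $\End(3)$. Since $H_1T_2=T_1H_2$, simplifying $H_1T_1$ gives
\begin{equation}\label{eq:M}
H_1L+tLH_2=c(E_1H_2H_1-H_2H_1E_2).
\end{equation}
Work modulo $VV^*$. The coefficient of $T_2$ in \eqref{eq:M} and in its flip shows that $H_2H_1$ and $H_1H_2$ do not occur in $L$. The coefficients of $H_1$ and $H_1H_2$ then show that
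\[L=(\gamma-f^2)(H_1-tH_2)+Z\]
for a scalar $\gamma$ and some $Z\in VV^*$. We write
\[Z=Z_1A_1+Z_2A_2+Z_vv^*=zvv^*+\sum_{i=1}^2(y_iU_iv^*+y_i'vA_i)+\sum_{i,j=1}^2\ka_{ij}U_iA_j .\]
The flip exchanges primed and unprimed parameters, $f$ and $g$, and $\ka_{12}$ and $\ka_{21}$.

Next we treat $T_1U_3$. From $P_1P_2U_3=e^2Q_3Q_2U_1$ we get
\[(P_1P_2H_1-tH_2P_1P_2)U_3=e^2(Q_3Q_2H_3-tH_2Q_3Q_2)U_1 .\]
With $\theta=-te^2$ this expands to
\begin{multline*}
\bigl[L+f^2(H_1-tH_2)-(1-t)f(H_2H_1+a)-fc(E_1-tE_2)\bigr]U_3\\
=\theta\bigl[L+g^2(H_1-tH_2)-(1-t)g(H_1H_2+a)-gc(E_1-tE_2)\bigr]^+U_1 .
\end{multline*}
If $f\ne0$, then $\vs=0$ and $Z$ contributes only terms with two cups. The coefficients of $H_3U_2H$, $U_3H$ and $U_1H$ then give
\begin{equation}\label{eq:fnz}
t=1,\qquad\gamma=0,\qquad g^2=f^2\qquad\text{whenever }f\ne0 .
\end{equation}
In particular $(e^4-1)d=0$ always, and $g=e^2f$. In all cases the terms in $fc$ and $gc$ cancel, leaving
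\begin{multline}\label{eq:rot}
\gamma(U_3H-teH_3U_2)+\vs Z_2+e\vs Z_vH+Z_1E\\=\theta\bigl(\gamma(H_2U_1-tU_1H)+\vs Z_1^++\vs Z_v^+H+Z_2^+E\bigr).
\end{multline}
Since $v^+U=e^{-1}P_2p$, the terms with two cups give
\begin{equation}\label{eq:s1}
y_1'=-tey_2',\qquad\ka_{21}=\theta\ka_{12},\qquad\ka_{11}=\theta\ka_{22}+e(f-g)y_2'.
\end{equation}
The other terms give
\begin{equation}\label{eq:s2}
\begin{gathered}
\vs z=\vs\ka_{12}=\vs\ka_{21}=0,\qquad\gamma=\theta\vs y_2=\theta\vs y_2',\qquad \vs y_2'=\theta\gamma,\\
e\vs y_1=-t\theta\gamma,\qquad e\vs y_2=\theta\vs y_1,\qquad\vs\ka_{22}=\theta\vs\ka_{11}.
\end{gathered}
\end{equation}

\subsection{Three strands}
Put $\alpha=a-f^2$. The crossings act on $V$ by
\begin{align*}
H_1U_1&=\la U_1,&H_1U_2&=fU_2+ev,&H_1v&=-fv+e^{-1}(\alpha U_2+c\vs U_1),\\
H_2U_2&=\la U_2,&H_2U_1&=gU_1+v,&H_2v&=-gv+\alpha U_1+c\vs U_2,
\end{align*}
and on $V^*$ by the flipped formulas. The pairing $V^*\times V\to\mK$ has matrix
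\[\begin{pmatrix}\delta&\vs&\la'\vs/e\\ \vs&\delta&\la'\vs\\ \la\vs/e'&\la\vs&\alpha\delta+c\vs^2\end{pmatrix}.\]
The identities $(\phi H_i)\psi=\phi(H_i\psi)$ for $\phi\in V^*$ and $\psi\in V$ amount to
\begin{equation}\label{eq:pair}
(f-g)\delta=0,\qquad\vs(\la'-e^2\la)=\vs(\la-e^2\la')=0,\qquad(ee'-1)\alpha\delta=0 .
\end{equation}
These come from $A_1H_2U_1$, $A_2H_1U_2$ and $A_2H_1v$; the other triples give nothing new.

Two diagrams on four strands can now be settled. The two values $(g\delta+\la'\vs/e)U$ and $(f\delta+e\la\vs)U$ of $A_1H_2U_1U_1$ agree by \eqref{eq:pair}. Sliding the cup in $A_2H_1H_3U_2$ gives $f^2\delta+(e/e')(\alpha E+c\vs^2)$, and sliding the cap gives the flip of this. In view of the earlier equations, the two agree exactly when
\begin{equation}\label{eq:new}
(e^2-e'^2)a=0 .
\end{equation}

We now expand \eqref{eq:M}. The coefficients of $vv^*$, $vA_1$, $vA_2$, $U_1v^*$, $E_1$, $U_1A_2$ and $E_2$ give, in this order,
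\begin{align}
ey_2+ty_1'&=2fz,\tag{m1}\\
e\ka_{21}&=-t\alpha z,\tag{m2}\\
e\ka_{22}+(t\la'-f)y_2'&=ecg,\tag{m3}\\
t\ka_{11}+(\la-f)y_1&=-cg,\tag{m4}\\
(\la+f)\ka_{11}+t\alpha y_1+c\vs y_1'/e&=c(f\la'+f^2+c\vs/e'-\gamma),\tag{m5}\\
(\la+t\la')\ka_{12}+c\vs(y_2'/e+ty_1)&=c\alpha(1/e'-e),\tag{m6}\\
(f+t\la')\ka_{22}+\alpha y_2'/e+tc\vs y_2&=-c(f\la+f^2+ec\vs-\gamma).\tag{m7}
\end{align}
The equations for $U_2v^*$ and $U_2A_1$ follow from (m1) and (m2).

Finally, $w=T_1-tT_2-L$ must act as zero on $V$. By \eqref{eq:M} we have $wH_2=-tH_1w$ on $V$, so it suffices that $wU_1=wU_2=0$. With $\sigma=(f+g)(\la+f)$, these two conditions read
\begin{align}
\delta y_1'+\vs y_2'&=-t(c\vs/e-\gamma)-\sigma,\tag{w1}\\
\delta\ka_{21}+\vs\ka_{22}+e\la\vs y_2&=(1-t)\la\alpha/e,\tag{w2}\\
\delta\ka_{11}+e\la\vs y_1&=\la(c\vs/e-\gamma)+\sigma(\la-f)-fc\delta,\tag{w3}\\
\delta y_2'+\vs y_1'&=e(ec\vs-\gamma+\sigma),\tag{w4}\\
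\delta\ka_{12}+\vs\ka_{11}+\la\vs y_1&=(1-t)e\la\alpha,\tag{w5}\\
\delta\ka_{22}+\la\vs y_2&=-t\la(ec\vs-\gamma)-\sigma(\la-f)+gc\delta.\tag{w6}
\end{align}

We also record the effect of a shift on $Z$ when $\vs=0$. The term of $T_1-tT_2$ linear in $s$ is
\[E_1H_2H_1+H_1E_2H_1+H_1H_2E_1-t(E_2H_1H_2+H_2E_1H_2+H_2H_1E_2),\]
and the higher terms are combinations of $E_1$ and $E_2$. Hence
\begin{equation}\label{eq:shift2}
z\mapsto z+s(ee'-t),\qquad y_2\mapsto y_2+2e'fs .
\end{equation}

\subsection{The octagon}
There are two sequences of four triangle moves from $H_1H_2H_1H_3H_2H_1$ to $H_3H_2H_3H_1H_2H_3$. Their results differ by
\begin{equation}\label{eq:oct}
\Omega=(LH_3H_2H_1-tH_3H_2H_1L^+)+(tL^+H_1H_2H_3-H_1H_2H_3L)+H_2\Xi-\Xi H_2,
\end{equation}
where $\Xi=tH_1L^+H_1+H_3LH_3$. Our last equation is $\Omega=0$.

\section{The categories with a Brauer basis}\label{sec:solutions}

\subsection{The case $f=0$}
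\begin{proposition}\label{prop:f0}
Suppose $f=0$. After a shift, $az=\vs z=0$, the triangle relation is \eqref{eq:P3}, and in addition to \eqref{eq:E1} we have
\begin{enumerate}
\item[(a)] $(ee'-1)\xi=0$ for $\xi=\vs,\ y,\ a\delta,\ ac$;
\item[(b)] $(e^4-1)\xi=0$ for $\xi=a,\ c\vs,\ \vs y$, and $(e^2-e'^2)a=0$;
\item[(c)] $\xi(\la'-e^2\la)=\xi(\la-e^2\la')=0$ for $\xi=\vs,\ y$;
\item[(d)] $c\vs=e^2\delta y-te(1+e^2)\vs y$;
\item[(e)] $(1-t)\la(a-e^2\vs y)=0$.
\end{enumerate}
Conversely, these conditions imply all equations of Section \ref{sec:equations}, except possibly $\Omega=0$.
\end{proposition}
\begin{proof}
By \eqref{eq:s1}, \eqref{eq:s2}, (m1) and their flips, $y_2$ and $y_2'$ have a common value $y$, and
\[y_1'=-tey,\qquad y_1=-te'y,\qquad\gamma=-te^2\vs y .\]
Equation (m2) and its flip, with $\ka_{21}=\theta\ka_{12}$ and $(e^4-1)a=0$, give $az(ee'+t)=0$. If $\vs\neq0$, then $z=0$. If $\vs=0$, then either $ee'=t$ and $az=0$, or a shift makes $z=0$. So we may assume $az=0$, and then $\ka_{12}=\ka_{21}=0$.

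Equation (w1) is (d). In particular $\delta y=0$ when $\vs=0$. Equations (m3), (m4) and their flips give
\[\ka_{11}=e'\la y=e\la'y,\qquad\ka_{22}=-t\la'y/e=-t\la y/e'.\]
We have $(ee'-1)y=0$, by \eqref{eq:E2} if $\vs\ne0$ and by Lemma \ref{lem:nil} if $\vs=0$. This gives (c) for $\xi=y$, and $Z=yY+zH_2E_1H_2$. Equation (m6) becomes $(ee'-1)ac=0$, equation (w2) becomes (e), and \eqref{eq:s2} gives $(e^4-1)\vs y=0$. The other conditions are \eqref{eq:E2}, \eqref{eq:E3}, \eqref{eq:pair} and \eqref{eq:new}.

For the converse, note that (b) and (d) give $(e^4-1)\delta y=0$. So (d) can also be written
\[ec\vs=\delta y/e-t(1+e^2)\vs y .\]
This is (w4), and both (m5) and (m7) are $c$ times it. Equation (w5) is again (e). Equations (w3) and (w6) reduce to $(e^2-1)\delta\la y=0$, which follows from (c) and \eqref{eq:E1}. The remaining parts of \eqref{eq:s1} and \eqref{eq:s2} follow from (b) and (c). Finally, the conditions and the formula for $L$ are invariant under the flip.
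\end{proof}

Suppose $\vs\ne0$, and rescale $A$ so that $\vs=1$. Then $e'$, $\la'$ and $c$ are determined by (a), (c) and (d). If $e^4\ne1$, then $a=c=y=0$ and hence $\la=0$. If $e^2=-1$, then \eqref{eq:E1} says that $\delta\la=0$. Condition (e) matters only for $t=-1$, where it says that $\la=0$ or $\la^2-c\delta=e^2y$. This gives the families R1--R7.

Suppose $\vs=0$ and $\delta\neq0$, and rescale so that $\delta=1$. Then $y=0$ and $\la=\la'$. If $a=0$, we shift to $\la=0$ and obtain N2. If $a\ne0$, then $ee'=1$ and $z=0$. For $t=-1$, condition (e) gives $\la=0$. For $t=1$, we can shift to $\la=0$ without changing $z$. This is N1.

Suppose $\vs=\delta=0$. If $a=0$, then $\la=\la'=0$, and we can shift to $z=0$ unless $ee'=t$. This is N4. If $a\ne0$, then $t=1$ by (e). If moreover $c\ne0$, then $\la'=\la$ and $ee'=1$, so a shift makes $c=0$ and keeps $z=0$. This is N3.

\subsection{The case $f\ne0$}
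\begin{proposition}\label{prop:f1}
Suppose $f\ne0$. After a shift, $Z=-cf(E_1-E_2)$, and one of the following holds:
\begin{enumerate}
\item[(a)] $e^2=e'^2=-1$ and $c=\delta=0$;
\item[(b)] $e^2=e'^2=1$, $\la=\la'=-f$ and $(ee'-1)c\delta=0$.
\end{enumerate}
Conversely, together with $\vs=\gamma=0$, $t=1$ and \eqref{eq:E1}, these conditions imply all equations of Section \ref{sec:equations}, except possibly $\Omega=0$.
\end{proposition}
\begin{proof}
We have $\vs=\gamma=0$, $t=1$ and $e^2=e'^2=\pm1$ by \eqref{eq:E3} and \eqref{eq:fnz}. From \eqref{eq:s1}, (m1) and their flips,
\[e(y_2-y_2')=2fz,\qquad e'(y_2'-y_2)=2gz .\]
Hence $z(1+ee')=0$. If $ee'=1$, then $z=0$, and a shift makes $y_2=y_2'=0$.

If $ee'=-1$, we shift to $z=0$ and put $y=y_2=y_2'$. We claim that $y=0$. When $e^2=-1$, the last equation of \eqref{eq:s1} and its flip give $2efy=-2efy$. When $e^2=1$, adding (w1) to its flip gives $\la+\la'=-2f$, while (m3) and its flip give $y(\la+\la'-2f)=0$. This proves the claim.

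Now (m2)--(m4) and their flips give $\ka_{12}=\ka_{21}=0$ and $\ka_{22}=-\ka_{11}=cf=cg$. If $e^2=-1$, then $g=-f$, so $c=0$, and $\delta=0$ by \eqref{eq:pair}. If $e^2=1$, then (w1) and its flip give $\la=\la'=-f$. So $\alpha=-c\delta$, and \eqref{eq:pair} gives $(ee'-1)c\delta=0$.

For the converse, substitute these values. In both cases $\sigma=0$ and $c(\la+f)=c(\la'+f)=0$, and each equation is immediate.
\end{proof}

These are the families N5 and N6.

\subsection{Summary table}
We have shown that every even category with a Brauer basis occurs in Table \ref{table}. The families are disjoint.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|p{7.2cm}|}
\hline
 &$e,\ e'$&$t$&other parameters\\ \hline\hline
\multicolumn{4}{|c|}{$\vs=1,\quad f=z=0,\quad e'=e^{-1},\quad\la'=e^2\la,\quad c=y(e^2\delta-te-te^3)$}\\ \hline
R1&$e^2=1$&$1$&$\delta,\la,y$ arbitrary\\
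R2&$e^2=1$&$-1$&$\la=0$; $\delta,y$ arbitrary\\
R3&$e^2=1$&$-1$&$\la\ne0$, $\la^2=y(\delta+e)^2$\\
R4&$e^2=-1$&$\pm1$&$\la=0$; $\delta,y$ arbitrary\\
R5&$e^2=-1$&$1$&$\delta=0$, $\la\ne0$; $y$ arbitrary\\
R6&$e^2=-1$&$-1$&$\delta=0$, $\la\ne0$, $y=-\la^2$\\
R7&$e^4\ne1$&$\pm1$&$\la=y=0$; $\delta$ arbitrary\\ \hline\hline
\multicolumn{4}{|c|}{$\vs=0$; each of $\delta,\la,\la',c,f,y,z$ is zero unless stated otherwise}\\ \hline
N1&$e^4=1$, $e'=e^{-1}$&$\pm1$&$\delta=1$, $c\ne0$\\
N2&arbitrary&$\pm1$&$\delta=1$; $z$ arbitrary\\
N3&$e^4=1$, $e'=\pm e$&$1$&$\la\ne0$, $\la'=\pm\la$; $y$ arbitrary if $ee'=1$ and $\la'=e^2\la$\\
N4&arbitrary&$\pm1$&$c$ arbitrary; $y$ arbitrary if $ee'=1$; $z$ arbitrary if $ee'=t$\\
N5&$e^2=e'^2=-1$&$1$&$f\ne0$; $\la$ arbitrary, $\la'=\pm\la$\\
N6&$e^2=e'^2=1$&$1$&$f\ne0$, $\la=\la'=-f$, $\delta\in\{0,1\}$; any $c$ with $(ee'-1)c\delta=0$\\ \hline
\end{tabular}
\medskip
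\caption{The even categories with a Brauer basis. The families R1--R7 are rigid.}\label{table}
\end{table}

\section{Bases for the categories}\label{sec:bases}

We now start from relations \eqref{eq:R1}--\eqref{eq:R4} with $ee'\ne0$ and $t^2=1$, and work in the free linear monoidal category on $H,A,U$. Let $J_{<N}$ be the span of all instances of the rules in diagrams of complexity less than $N$.

Consider a diagram of complexity $N$ with two redexes. Follow the two branches until they meet, or until both have lost complexity. The class of their difference modulo $J_{<N}$ is the \emph{obstruction}, and the pair of redexes is \emph{resolved} if it vanishes. Obstructions add when such paths of rules are concatenated, and here moves may be traversed in either direction. Redexes without a common node are resolved, and a resolved pair stays resolved inside a larger diagram.

\begin{theorem}\label{thm:crit}
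Suppose that the following overlaps and their flips are resolved:
\begin{enumerate}
\item[(T1)] all overlaps on at most three strands;
\item[(T2)] $A_2U_1U_1$, $A_2H_1U_3$, $A_1H_2U_1U_1$, $H_1H_2U_1U_1$ and $A_2H_1H_3U_2$;
\item[(T3)] $T_1U_3$;
\item[(T4)] the octagon $H_1H_2H_1H_3H_2H_1$.
\end{enumerate}
Then the standard expressions form a basis of the presented category.
\end{theorem}
\begin{proof}
\emph{Step 1: the list of overlaps.} Each redex has a top and a bottom node, and one of type (II) also has a middle node. Let two different redexes share a node.

If the node is the top of both, inspecting its two inputs shows that the types are (III) and (IV). The overlap is $A_2U_3W_1$. If it is the middle of one and the top of the other, the overlap is $X_1H_2U_3W_1$. The cases with bottom in place of top are flips of these. A middle node determines its redex.

It remains to consider a crossing that is the bottom of a redex $r$ and the top of a redex $r'$. If either has type (I), the overlap has at most three strands. Otherwise it is one of
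\[X_1H_2H_1\,k\,H_2W_1,\qquad X_1H_2H_1\,k\,U_2,\qquad A_2H_1\,k\,H_2W_1,\qquad A_2H_1\,k\,U_2,\]
where $k$ is an arbitrary diagram to the right of the first two strands.

We may compare $r$ and $r'$ through a third redex, and this reduces the possibilities for $k$. If $k$ contains a redex, that redex is disjoint from $r$ and $r'$. So let $k$ be standard. If its top left wire is a leg of a cup, this cup lies in a redex of type (III). That redex is disjoint from $r'$ and meets $r$ in one of the ways already listed. The same applies if the bottom left wire of $k$ is a leg of a cap. Otherwise the leftmost wire of $k$ passes through at most one crossing, and the rest of $k$ moves out of the overlap. So it suffices to take $k=1$ or $k=H_3$.

Up to flips, the overlaps not in (T1)--(T4) are therefore
\[A_1H_2H_1U_3,\qquad X_1H_2H_1H_3U_2,\qquad X_1H_2H_1H_3H_2U_1 .\]

\emph{Step 2: these overlaps are resolved.} The pulling rule for $A_1H_2H_1$ is obtained from sliding and twisting in $A_2H_1H_1$. So the obstruction of the first overlap is a multiple of that of $A_2H_1U_3$, composed with $H$.

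For the second, consider the moves
\begin{multline*}
X_1H_2H_1H_3U_2\leftarrow X_1H_2H_1H_2U_3\leftarrow X_1H_1H_2H_1U_3\\ \to X_1H_1H_3U_2H\to X_1H_3H_2U_1H .
\end{multline*}
One branch slides $H_1U_2$ and applies a triangle move. It reaches the last diagram, and then reduces $X_1H_2U_1$. By (T3) we may follow the displayed path instead. By (T1) for $X_1H_1U_2$, we may then stop at the fourth diagram and reduce $X_1H_1$. This redex is disjoint from the preceding slide, so we may reduce it in the third diagram. By (T1) for $X_1H_1H_2H_1$, we may instead reduce $X_1H_2H_1$ in the second diagram, followed by twisting if $X=H$. This commutes with the first slide, which turns the twisting into pulling by (T1). We have arrived at the other branch.

For the third overlap, undo the bottom slide to get $X_1H_2H_1H_1H_3U_2$. Pulling in the overlap corresponds to twisting $H_1H_1$ here. By (T1) for $X_1H_2H_1H_1$, we may instead reduce the top redex, which is disjoint from the slide. For $X=A$ we are done. For $X=H$, this reduction continues as
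\[H_2H_1H_2H_1H_3U_2\to H_2H_2H_1H_2H_3U_2\]
and ends by twisting the top two crossings. We may instead pull the disjoint redex $H_2H_3U_2$. This is one branch of the second overlap, placed under $H_2$. The other branch of that overlap starts by redoing the slide, and so gives the remaining branch of the third overlap.

\emph{Step 3: normal forms.} We construct a linear map $\NF$ onto the span of the standard expressions which fixes them and kills all instances of the rules. Suppose it is defined in complexity less than $N$ and kills $J_{<N}$.

On tame diagrams of complexity $N$, rewriting terminates by Lemma \ref{lem:tame}. Define $\NF$ on them by rewriting until a standard expression or a lower complexity is reached. Steps 1 and 2, with induction on the maximal number of remaining moves, show that the result does not depend on any choices.

For an arbitrary word $\phi D$ of complexity $N$ with top node $\phi$, put
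\[\NF(\phi D)=\NF(\phi\NF(D)).\]
The right side involves only tame diagrams, and the definition extends the previous one. We must check that it respects the interchange law and the rules. For a relation not involving the top node this follows by induction. Otherwise we may replace the part below the relation by a standard expression. By Lemma \ref{lem:tame} the diagram is then tame, or it is $A_iH_iU_i\mu'$. The latter case is covered by (T1) for $AHU$. So $\NF$ exists, and the standard expressions are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Necessity was shown in Section \ref{sec:solutions}. Now take parameters in Table \ref{table}. By Propositions \ref{prop:f0} and \ref{prop:f1}, they satisfy the equations of Section \ref{sec:equations} other than $\Omega=0$. The calculations there resolve (T2) and (T3).

For (T1), consider first an overlap with a cup at the bottom. Both branches can be simplified completely on at most three strands. So it is resolved as soon as the operators we wrote down on $\mK\oplus\mK U$ and on $\mK\oplus V$ satisfy all the rules. They do, by \eqref{eq:E1}, \eqref{eq:pair}, \eqref{eq:M} and (w1)--(w6). Overlaps with a cap on top are flips of these. There remain $H^3$, $H_1T_1$, $T_1H_1$ and $T_1H_2H_1$. The first three are resolved by \eqref{eq:E1}, by \eqref{eq:M} and by its flip. The last follows from these, because
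\[wH_2H_1-H_1H_2w=(wH_2+tH_1w)H_1-H_1(H_2w+twH_1).\]

Finally, (T4) is Proposition \ref{prop:oct}. Theorem \ref{thm:crit} and Proposition \ref{prop:def} now give a Brauer basis.
\end{proof}

\section{Scaling and isomorphisms}\label{sec:iso}

Rescale $H$ by $r$, and rescale $A$ and $U$ by scalars with product $u$. This fixes $e,e',t$ and acts on the other parameters by
\begin{gather*}
(\la,\la',f)\mapsto r(\la,\la',f),\qquad(\vs,\delta)\mapsto u(\vs,\delta),\\
(c,y)\mapsto r^2u^{-1}(c,y),\qquad z\mapsto ru^{-1}z .
\end{gather*}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
An isomorphism rescales $A$ and $U$ and sends $H$ to $rH+x+sE$ with $r\ne0$. Since $b=0$ on both sides, $x=0$. After a rescaling, the two sets of parameters are therefore related by a shift, and we apply \eqref{eq:shift} and \eqref{eq:shift2}.

The normalisation $f=0$ forces $s=0$ in R1--R7. So does $\la=0$ in N1 and N2, and so does $y_2=0$ in N5 and N6. In N3 and N4 a shift can only change $c$, when $\la+\la'\ne0$, or $z$, when $ee'\ne t$. In those cases the parameter in question is zero on both sides.
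\end{proof}

\section{Connection with existing categories}\label{sec:known}

\subsection{The braid relation}
If $\mK$ is algebraically closed, a rigid category in Table \ref{table} has a crossing satisfying the braid relation exactly when $t=1$; this follows from Lemma \ref{lem:rigid}.

The BWM-category with skein parameter $b$ is R1 with $e=1$ and $y=b^2/4$. Its usual crossing is $H+\frac b2(1-E)$. The part of R4 with $t=1$ contains Liu's planar algebra \cite{Li}. The twist of Lemma \ref{lem:twist} multiplies $e$ by $\zeta$, and it takes the periplectic Brauer category and its generic $q$-deformation to R5.

When $\la=0$, the rigid categories have the automorphism $H\mapsto-H$. Replacing $H_i$ by $(-1)^{i-1}H_i$ then changes the signs of $e$ and $t$. This explains R2 and the other part of R4. The families R3 and R6 have $\la\neq0$ and do not arise in this way.

\subsection{The categories of Brauer type}
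Under the axioms of \cite{Ba} one has $e^4=e'^4=1$, so those categories have Brauer bases. For $f=\vs=\delta=c=0$, the list in \cite{Ba} allows $e$ and $e'$ to be independent fourth roots of unity. These are the categories denoted there by $\cC^{0,0}_{\pm\la,0}$. Equation \eqref{eq:new} shows that $e^2=e'^2$ is also needed. For instance, if $e=1$ and $e'^2=-1$, the two values of $A_2H_1H_3U_2$ force $E=0$.

\subsection{Deformations}
Let $\mathcal O$ be a commutative local $\mK$-algebra with maximal ideal $\mathfrak m$ and residue field $\mK$. A \emph{flat deformation} of $\cC$ is a strict monoidal supercategory over $\mathcal O$, with the same objects and with free hom-modules of finite rank, that reduces to $\cC$ modulo $\mathfrak m$. For the periplectic statements we assume that $-1$ is a square in $\mK$.

\begin{corollary}
Every flat deformation of the Brauer category with loop value $\delta_0$ is isomorphic to R1 with $e=\la=1$, for a unique pair $\delta\in\delta_0+\mathfrak m$, $y\in\mathfrak m$. Every flat deformation of the periplectic Brauer category is isomorphic to the odd twist of R5 with $e=\zeta$ and $\la=1$, for a unique $y\in\mathfrak m$. All these parameters occur.
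\end{corollary}
\begin{proof}
By Nakayama's lemma, any lifts of $H,A,U$ give a Brauer basis. Here $\vs$ is a unit, and in that case our arguments up to Proposition \ref{prop:f0} divide only by $2,e,e',\vs$. So they apply over $\mathcal O$, as do Section \ref{sec:bases} and Lemma \ref{lem:rigid}.

Since $a$ is a unit, $e^4=t^2=1$. As $\mathcal O$ is local, $e$ and $t$ are undeformed. We rescale so that $\vs=\la=1$. In the periplectic case $\la-\la'=2$, so $\delta=0$ by \eqref{eq:E1}. Uniqueness follows as in Section \ref{sec:iso}.
\end{proof}

Two deformations of the periplectic Brauer category appear in \cite{Ba}: the periplectic $q$-Brauer category and its monoidal opposite. They are distinguished there by their sliding relations.

\begin{corollary}
The periplectic $q$-Brauer category is isomorphic to its monoidal opposite.
\end{corollary}
\begin{proof}
Both categories are odd, with $e=1$ and $\delta=0$. Both have a crossing $G$ that satisfies the braid relation, $G^2=1+bG$ and $GU=qU$, where $b=q-q^{-1}$. After twisting and normalising, the crossing is $G-b/2+sE$ for some $s$. In both cases it has $t=1$, $\la=q-b/2$ and $\gamma=-b^2/4$, whatever $s$ is. Since $\gamma$ determines $y$, the two categories have the same parameters.
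\end{proof}

\appendix
\section{The octagon}\label{app}

Up to sign, the obstruction of the octagon is unchanged if each $H_i$ is replaced by $G_i=\pm H_i+x+sE_i$. Indeed, the two octagons differ only by instances of the rules with at most five crossings. In particular the octagon is resolved if the rules turn the triangle relation into the braid relations for some such $G_1,G_2,G_3$.

\begin{lemma}\label{lem:rigid}
In R1--R7, adjoin $s$ with $s^2=y$, taking $s=0$ in R7, and put $x=-tes$. Then the elements $G_i=t^{i-1}H_i+x+sE_i$ satisfy the braid relations.
\end{lemma}
\begin{proof}
In R7 we have $L=0$, and the claim is clear. So let $e^4=1$. Put $m=e+e^{-1}$ and $B_i=G_i-x$. Then
\[G_1G_2G_1-G_2G_1G_2=B_1B_2B_1-B_2B_1B_2+x(B_1^2-B_2^2)+x^2(B_1-B_2).\]
With $S=sH_2E_1H_2+tsa(eU_1A_2+e^{-1}U_2A_1)$, we find
\begin{align*}
B_1B_2B_1&=tT_1+S+y(e^{-1}E_1H_2+eH_2E_1)+(tsmc+te\la y+sy)E_1,\\
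B_2B_1B_2&=T_2+S+ty(eE_2H_1+e^{-1}H_1E_2)+(tsmc+e^{-1}\la y+sy)E_2,\\
B_i^2&=a+(c+y\delta+t^{i-1}ems\la)E_i .
\end{align*}
Substitute $tT_1-T_2=tL$ from \eqref{eq:P3}. Everything cancels except $E_1$ and $-E_2$, whose coefficients are
\begin{gather*}
tm\la y+tsmc+emsy+x(c+y\delta+ems\la),\\
m\la y+tsmc+emsy+x(c+y\delta+tems\la).
\end{gather*}
If $e^2=-1$, then $m=0$ and $c=-y\delta$. If $e^2=1$, then $m=2e$ and $c=y(\delta-2te)$. In both cases the two coefficients vanish. The relation for $G_2,G_3$ follows by applying this to $tG_2,tG_3$, with $ts$ in place of $s$.
\end{proof}

\begin{lemma}\label{lem:nil}
Suppose $\vs=f=0$ and $a=\la=\la'=0$, and let
\[L=zU_{13}A_{13}+y\bigl((U_{23}-te'U_{12})A_{13}+U_{13}(A_{23}-teA_{12})\bigr)\]
with $\delta y=0$. Then
\[\Omega=ty(ee'-1)\bigl((U_{24}+e'U_{13})HA_{14}-U_{14}H(A_{24}+eA_{13})\bigr).\]
Consequently $y(ee'-1)=0$ in the situation of Proposition \ref{prop:f0} with $\vs=0$.
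\end{lemma}
\begin{proof}
Here $H_kU_{ij}=0$ whenever the strands ending at $k$ and $k+1$ are joined, or when one of them is a leg of the cup and they cross. Put $\chi=U_{24}U$ and let $\chi^*$ be its flip. Then $U_{13}U=e\chi$ and $H_i\chi=0$ for all $i$. The triangle relation gives
\[H_2U_{14}=tU_{14}H+y\chi A,\]
and the flipped formulas hold as well. It follows that all four terms in the two brackets of \eqref{eq:oct} vanish. Moreover,
\begin{gather*}
\Xi=z(1+tee')U_{14}A_{14}+y(\Gamma A_{14}+U_{14}\Gamma^*),\\
\Gamma=U_{24}-ee'^2U_{13}+te'(U_{34}-U_{12})H,
\end{gather*}
where $\Gamma^*$ is the flip of $\Gamma$, with $e$ and $e'$ exchanged.

The term in $z$ commutes with $H_2$, since $U_{14}U=0=AA_{14}$. Using $U_{34}U=U_{12}U$, we get
\[H_2\Gamma-t\Gamma H=t(ee'-1)(U_{24}+e'U_{13})H,\qquad \Gamma U=(1-e^2e'^2)\chi .\]
So the terms in $\chi\chi^*$ cancel in $H_2\Xi-\Xi H_2$, and the formula follows.

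For the last claim let $y\ne0$, so that $\delta=0$. If $a=0$, the formula applies. If $a\ne0$, then $z=0$, and the formula gives the terms of $\Omega$ with four crossings, because $a,c,\la,\la'$ contribute only to terms with fewer crossings.
\end{proof}

\begin{lemma}\label{lem:N6}
The octagon is resolved in N6.
\end{lemma}
\begin{proof}
We use $P=H-f$ as the crossing, also in the definition of $U_{ij}$ and $A_{ij}$. With $\beta=-2f$, we have
\begin{gather*}
P^2=\beta P+\alpha+cE,\qquad PU=\beta U,\qquad P_1U_2=eP_2U_1,\\
P_1P_2P_1-P_2P_1P_2=\beta c(E_1-E_2),
\end{gather*}
together with the flips, and $\alpha(e-e')=0$. We omit the common factor $\beta c$ in \eqref{eq:oct}. The first bracket is
\[\beta(U_{12}PA_{13}+eU_{24}PA_{34}-e'U_{23}A_{14}-eU_{14}A_{23}),\]
and the second is minus its flip. Their sum is
\[\beta(U_{12}PA_{13}+eU_{24}PA_{34}-U_{13}PA_{12}-e'U_{34}PA_{24}).\]
Furthermore
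\[\Xi=ee'U_{13}A_{13}-U_{24}A_{24}+U_{12}(\beta P+\alpha)A_{12}-U_{34}(\beta P+\alpha)A_{34}.\]
We have $P_2U_{13}=\beta U_{13}+\alpha U_{12}$, $P_2U_{24}=\beta U_{24}+\alpha eU_{34}$ and $P_2U_{34}=eU_{24}$. These show that $P_2\Xi-\Xi P_2$ is the negative of the sum above.
\end{proof}

\begin{proposition}\label{prop:oct}
The octagon is resolved for all parameters in Table \ref{table}.
\end{proposition}
\begin{proof}
The lemmas cover R1--R7, N2, N4 and N6. In N1, and in N3 with $y=0$, we have $L=0$. In N5 the elements $H_i-f$ satisfy the braid relations.

There remains N3 with $y\ne0$. Fix its parameters, but replace $c$ by $-e(1+e^2)y$ and let $\vs$ vary. The conditions of Proposition \ref{prop:f0} hold for every $\vs$. Simplifying $\Omega$ gives coefficients that are polynomials in $\vs$. By Lemma \ref{lem:rigid} and a rescaling of $A$, they vanish for all $\vs\neq0$ in an algebraic closure of $\mK$. So they vanish for $\vs=0$. The category obtained for $\vs=0$ is a shift of the given one.
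\end{proof}

\end{document}
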